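\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lib}{\mathbb L}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bk}{\mathbf k}
\def\Aut{\operatorname{Aut}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Higher order Whitehead products and transferred brackets without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belch\'\i, Buijs, Moreno-Fern\'andez and Murillo showed that a higher order Whitehead product in the homology of a differential graded Lie algebra is a transferred $L_\infty$ bracket whenever the homotopy retract is adapted to it. We deduce this, sign included, by comparing components in the equation that defines an $L_\infty$ morphism.
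\end{abstract}

\section{Introduction}

A product of simply connected spheres $S^{n_1}\times\dots\times S^{n_k}$ is its fat wedge $T$ with one more cell, attached along a map $\omega$. Porter \cite{Porter} defined the $k$th order Whitehead product of classes $x_j\in\pi_{n_j}(X)$ as the set of composites $f\circ\omega$, where $f\colon T\to X$ restricts to $x_j$ on the $j$th sphere. Quillen's theory \cite{Quillen} turns this into a construction that makes sense in every differential graded Lie algebra (DGL) $L$. It assigns to classes $x_1,\dots,x_k$ of $H=H(L)$ a subset $[x_1,\dots,x_k]_W$ of $H$, which may be empty \cite[\S V]{Tanre}.

There is a second $k$-ary operation on $H$. A homotopy retract of $L$, that is, a splitting $L=A\oplus\partial A\oplus C$ with $C\cong H$, induces a minimal $L_\infty$ structure $\{\ell_n\}$ on $H$. Belch\'\i, Buijs, Moreno-Fern\'andez and Murillo compared the two operations. The retract is said to be adapted to $x\in[x_1,\dots,x_k]_W$ when $x$ can be built from representatives in $C$ and nullhomotopies in $A$. Their main result \cite[Thm.~3.3]{BBMM} is the following (see Theorem \ref{main}).

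\begin{theorem}\label{intro1}
If the homotopy retract is adapted to $x\in[x_1,\dots,x_k]_W$, then
$$
\epsilon\,\ell_k(x_1,\dots,x_k)=x,\qquad\text{where}\quad \epsilon=(-1)^{\sum_{j=1}^{k-1}(k-j)|x_j|}.
$$
\end{theorem}

The proof in \cite{BBMM} writes $\ell_k$ as a sum over binary trees, cuts each tree at the root, and matches the result with a sum over shuffles. It keeps track of automorphism groups, treats three ranges of subtree sizes separately, and is carried out modulo signs. We know of no other proof in the literature; the later accounts \cite{BM} and \cite[App.~A]{BS} refer to \cite{BBMM}. The associative analogue \cite[Thm.~2.5]{BMM} is also proved by computation, from Merkulov's explicit recursion for the transferred products.

Our proof uses no formula for $\ell_k$. Homotopy transfer comes with an $L_\infty$ morphism $H\to L$ whose higher components take values in $A$. By the definition of an $L_\infty$ morphism and an induction, these values have the same differentials as the nullhomotopies that produce $x$. Since $\partial$ is injective on $A$, they are equal to those nullhomotopies, and the theorem follows. Nothing is counted, and there are no signs to compare, because the same quadratic expression occurs on both sides.

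The ingredients have a history. The likeness between the morphism equation and the equations for a Massey product goes back to Kadeishvili's construction \cite{Kad}. It is used in \cite[Thm.~3.1]{LPWZ}, as corrected in \cite[\S3]{BMM}, and in \cite[Thm.~2.1(i)]{BMM}. The latter is the argument closest to ours: it builds an $A_\infty$ morphism out of the nullhomotopies, whereas we show that the given morphism has to agree with them. Making a solution unique by confining it to a complement of the cycles is Kuranishi's idea, see \cite{Getzler}. For related results on algebras over operads and on mapping spaces, see \cite{FCM} and \cite{Naito}.

The same equation gives the other theorem of that paper, \cite[Thm.~3.5]{BBMM}, with no spectral sequence (see Theorem \ref{second}).

\begin{theorem}
Let $k\ge3$, and suppose that $\ell_n=0$ for $n\le k-2$. Then $[x_1,\dots,x_k]_W$ is either empty or contains $\epsilon\,\ell_k(x_1,\dots,x_k)$.
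\end{theorem}

The requirement that the representatives lie in $C$ is used in the proof of \cite[Thm.~3.3]{BBMM}, but it is not written in the definition preceding it. A closing example shows that the theorem is false without it.

\section{Preliminaries}

Vector spaces are $\mathbb Z$-graded over $\bq$, differentials have degree $-1$, and the suspension $s$ has degree $1$. We fix a DGL $(L,\partial)$, an integer $k\ge2$, and homogeneous classes $x_1,\dots,x_k\in H=H(L)$. No connectivity, finiteness or linear independence is assumed.

The letters $P,R,S$ denote non empty subsets of $\bk=\{1,\dots,k\}$. Give the index $j$ the degree $n_j=|x_j|+1$. For a partition $S=S_1\sqcup\dots\sqcup S_r$, let $\varepsilon(S_1,\dots,S_r)$ be the Koszul sign of the corresponding shuffle. In a sum over partitions each one occurs once, with its blocks ordered by their least elements. Given elements $a_P$ of degree $\sum_{j\in P}n_j-1$ in a graded Lie algebra, put
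$$
B_S(a)=\sum_{S=P\sqcup R}(-1)^{|a_P|}\,\varepsilon(P,R)\,[a_P,a_R].
$$
This involves only the $a_P$ with $P\subsetneq S$, and it is zero when $S$ has one element.

The Quillen model of the fat wedge is the free DGL $\lib(U)$ on generators $u_S$, $S\ne\bk$, with $\partial u_S=B_S(u)$, and the attaching map is represented by the cycle $\omega=B_\bk(u)$. By definition \cite[\S V]{Tanre}, $[x_1,\dots,x_k]_W$ consists of the classes of the cycles $\phi(\omega)$, where $\phi\colon\lib(U)\to L$ is a DGL morphism and $\phi(u_j)$ represents $x_j$. Such a $\phi$ amounts to a family $a_S=\phi(u_S)$ in $L$ with
$$
\partial a_S=B_S(a)\quad(S\neq\bk),\qquad \overline{a_j}=x_j .
$$
We call this family a {\em defining system} for the class $x=\overline{B_\bk(a)}$.

A minimal $L_\infty$ structure on $H$ is a square zero coderivation $\delta$ of degree $-1$ on the cofree cocommutative coalgebra $\Lambda^+sH$, with components $h_n\colon\Lambda^nsH\to sH$ and $h_1=0$. Its brackets are $\ell_n=s^{-1}\circ h_n\circ s^{\otimes n}$. For $S=\{j_1<\dots<j_n\}$ write
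$$
w_S=sx_{j_1}\wedge\dots\wedge sx_{j_n},\qquad \lambda_S=s^{-1}h_n(w_S)=\pm\,\ell_n(x_{j_1},\dots,x_{j_n}).
$$
The Koszul rule for $s^{\otimes k}$ gives $\lambda_\bk=\epsilon\,\ell_k(x_1,\dots,x_k)$, with $\epsilon$ as in Theorem \ref{intro1}. As $\delta$ is a coderivation,
\begin{equation}\label{coder}
\delta w_S=s\lambda_S+\sum_{P\subsetneq S}\pm\, s\lambda_P\wedge w_{S\setminus P}.
\end{equation}

The Quillen chains on $L$ are $\mathcal C(L)=(\Lambda^+sL,\delta)$, where the coderivation $\delta$ has the two components
$$
sa\mapsto -s\partial a,\qquad sa\wedge sb\mapsto(-1)^{|a|}s[a,b].
$$
These are the sign conventions of \cite{FM}. (Other customary conventions, here or in $B_S$, affect only the sign in the results.) A coalgebra morphism $I\colon\Lambda^+sH\to\Lambda^+sL$ is determined by its projection to $sL$, which we write as $s\tau$ with $\tau\colon\Lambda^+sH\to L$. Explicitly, with $\tau_S=\tau(w_S)$,
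$$
I(w_S)=\sum_{S=S_1\sqcup\dots\sqcup S_r}\varepsilon(S_1,\dots,S_r)\,s\tau_{S_1}\wedge\dots\wedge s\tau_{S_r}.
$$
It is an {\em $L_\infty$ morphism} if $\delta I=I\delta$. Evaluate this identity on $w_S$ and project to $sL$. On the left only $r=1$ and $r=2$ contribute, and they give $-s\partial\tau_S$ and $sB_S(\tau)$. Hence
\begin{equation}\label{morphism}
B_S(\tau)=\partial\tau_S+\tau(\delta w_S).
\end{equation}

Finally, as in \cite[\S3]{BBMM}, a {\em homotopy retract} of $L$ is given by a splitting
$$
L=A\oplus\partial A\oplus C,\qquad \ker\partial=\partial A\oplus C.
$$
It determines maps $i\colon H\cong C\hookrightarrow L$ and $q\colon L\twoheadrightarrow C\cong H$, and a homotopy $K\colon L\to A$ which inverts $\partial\colon A\to\partial A$ and vanishes on $A\oplus C$. We use the classical Homotopy Transfer Theorem in the following form, see \cite[Thm.~4.1 and its proof]{FM} or \cite[\S10.3]{LV}.

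\begin{theorem}\label{HTT}
A homotopy retract of $L$ induces a minimal $L_\infty$ structure on $H$ and an $L_\infty$ morphism $I\colon(\Lambda^+sH,\delta)\to\mathcal C(L)$ such that
\begin{equation}\label{gauge}
\tau(sy)=iy\quad\text{for } y\in H,\qquad\qquad \tau(\Lambda^{\ge2}sH)\subset A.
\end{equation}
\end{theorem}

The inclusion only records that the higher components of $I$ are defined as composites ending in $K$. Remark \ref{trees} checks that this is the structure considered in \cite{BBMM}.

\section{Higher order Whitehead products and transferred brackets}

Fix a homotopy retract of $L$, with $\{\ell_n\}$ and $\tau$ as in Theorem \ref{HTT}. We start with what holds for every retract. This is \cite[Prop.~3.1]{BBMM}, obtained there from Allday's theorem on the Quillen spectral sequence \cite{Allday}. We give a chain level version of that argument. It is needed for Theorem \ref{second}, but not for Theorem \ref{main}.

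\begin{proposition}\label{general}
If $x\in[x_1,\dots,x_k]_W$, then
$$
\epsilon\,\ell_k(x_1,\dots,x_k)-x\in\sum_{n<k}\im\ell_n .
$$
\end{proposition}

\begin{proof}
Take a defining system $a$ for $x$ and put
$$
z=\sum_{\bk=S_1\sqcup\dots\sqcup S_r,\ r\ge2}\varepsilon(S_1,\dots,S_r)\,sa_{S_1}\wedge\dots\wedge sa_{S_r}\in\mathcal C(L).
$$
Each term of $\delta z$ either differentiates a block $S$ or brackets two blocks with union $S$. Collect the terms with the same $S$ and the same remaining blocks. If $S\neq\bk$, their sum has the factor $sB_S(a)-s\partial a_S=0$. Thus $\delta z=sB_\bk(a)$.

Every $L_\infty$ quasi-isomorphism admits an $L_\infty$ morphism in the opposite direction which induces the inverse map on homology \cite[\S4]{Kon}. Let $Q\colon\mathcal C(L)\to(\Lambda^+sH,\delta)$ be one for $I$, so that $Q(sc)=s\overline c$ for all cycles $c$. Then $Qz=w_\bk+\Phi$ with $\Phi\in\Lambda^{<k}sH$, and $\delta(w_\bk+\Phi)=Q\delta z=sx$. The statement is the projection of this equality to $sH$.
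\end{proof}

\begin{definition}\label{adapted}
The retract is {\em adapted} to $x\in[x_1,\dots,x_k]_W$ if $x$ has a defining system with $a_j=ix_j$ for all $j$, and $a_S\in A$ whenever $\#S\ge2$.
\end{definition}

This is \cite[Def.~3.2]{BBMM} with the condition $a_j=ix_j$ made explicit, as it is in the associative version \cite[Def.~2.4]{BMM}; see Example \ref{example}.

\begin{theorem}\label{main}
If the retract is adapted to $x\in[x_1,\dots,x_k]_W$, then
$$
\epsilon\,\ell_k(x_1,\dots,x_k)=x.
$$
\end{theorem}

\begin{proof}
The element $\delta w_S$ is $s\lambda_S$ plus words of length at least two. So (\ref{morphism}) and (\ref{gauge}) give, for every $S$,
\begin{equation}\label{key}
B_S(\tau)\equiv\partial\tau_S+i\lambda_S\pmod A.
\end{equation}
In other words, the components of $B_S(\tau)$ in $\partial A$ and in $C$ are $\partial\tau_S$ and $i\lambda_S$.

Let $a$ be a defining system as in Definition \ref{adapted}. We show by induction on $\#S$ that $\tau_S=a_S$ for all $S\ne\bk$. For $S=\{j\}$ both are $ix_j$. For larger $S$, the induction hypothesis gives
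$$
B_S(\tau)=B_S(a)=\partial a_S,
$$
and hence $\partial\tau_S=\partial a_S$ by (\ref{key}). Both $\tau_S$ and $a_S$ lie in $A$, where $\partial$ is injective, so they are equal.

It follows that $B_\bk(a)=B_\bk(\tau)$, and by (\ref{key}) again,
\[
x=qB_\bk(a)=qB_\bk(\tau)=\lambda_\bk=\epsilon\,\ell_k(x_1,\dots,x_k).\qedhere
\]
\end{proof}

\begin{remark}\label{trees}
The conditions (\ref{gauge}) determine the $L_\infty$ structure, and they force the tree formula by which it is described in \cite[Thm.~2.1]{BBMM}. Indeed, (\ref{key}) holds for arbitrary classes $x_j$, and applying $K$ and $q$ to it gives
$$
\tau_S=KB_S(\tau),\qquad\lambda_S=qB_S(\tau)\qquad(\#S\ge2).
$$
Repeated substitution writes $\lambda_\bk$ as a sum with one term for each non planar binary rooted tree with leaves labelled by $\bk$. The $k!$ ways of labelling a tree $T$ produce each labelled tree of that shape $|\Aut T|$ times. This is the formula $\ell_k=\sum_T q\circ\ell_T/|\Aut T|$, with the signs obtained by evaluating the trees on $sL$, as in \cite[Prop.~4.2]{FM}.
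\end{remark}

The proof also tells us when a retract is adapted.

\begin{corollary}\label{criterion}
The retract is adapted to some element of $[x_1,\dots,x_k]_W$ if and only if $\lambda_S=0$ for all $S\ne\bk$.
\end{corollary}

\begin{proof}
If it is adapted and $S\ne\bk$, we have seen that $B_S(\tau)=\partial a_S$, so $\lambda_S=0$ by (\ref{key}). Conversely, if these classes vanish, then $\delta w_S=0$ for $S\ne\bk$ by (\ref{coder}). Now (\ref{morphism}) says that $(\tau_S)_{S\ne\bk}$ is a defining system, and (\ref{gauge}) says that it is as in Definition \ref{adapted}.
\end{proof}

\begin{theorem}\label{second}
Let $k\ge3$, and suppose that $\ell_n=0$ for $n\le k-2$. Then $[x_1,\dots,x_k]_W$ is either empty or contains $\epsilon\,\ell_k(x_1,\dots,x_k)$.
\end{theorem}

\begin{proof}
Suppose there is a defining system $a$, and let $\#S=k-1$. The $a_P$ with $P\subsetneq S$ form a defining system for the class of $B_S(a)=\partial a_S$, so zero belongs to the Whitehead product of the $x_j$, $j\in S$. Proposition \ref{general} then gives $\lambda_S\in\sum_{n\le k-2}\im\ell_n=0$. For smaller $S$ we have $\lambda_S=0$ by hypothesis. Apply Corollary \ref{criterion} and Theorem \ref{main}.
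\end{proof}

The hypothesis always holds for $k=3$, and for $k=4$ it says that $H$ is abelian. It remains to see that the condition $a_j=ix_j$ in Definition \ref{adapted} is necessary for Theorem \ref{main}, even for reduced DGL's.

\begin{example}\label{example}
Let $L$ have as a basis $c_1,c_2,c_3,b$ in degree $2$, $y$ in degree $3$, $f$ in degree $4$, $e,g$ in degree $5$, and $m$ in degree $7$. Up to antisymmetry, the non zero differentials and brackets of basis elements are
$$
\partial y=b,\quad\partial e=\partial g=f,\qquad [y,c_2]=e,\quad[b,c_2]=f,\quad[g,c_3]=m.
$$
All brackets are central, so the Jacobi identity holds. The only instance of the Leibniz rule with a non zero term is $\partial[y,c_2]=[b,c_2]$. Take
$$
A=\langle y,g\rangle,\qquad C=\langle c_1,c_2,c_3,e-g,m\rangle,\qquad x_j=\overline{c_j}.
$$
The $c_j$ commute, so Remark \ref{trees} gives $\tau_{12}=\tau_{13}=\tau_{23}=0$ and $\ell_3(x_1,x_2,x_3)=0$. However,
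$$
a_1=c_1+b,\quad a_2=c_2,\quad a_3=c_3,\quad a_{12}=g,\quad a_{13}=a_{23}=0
$$
is a defining system with $a_{12},a_{13},a_{23}\in A$, and the cycle $B_{123}(a)=-[g,c_3]=-m$ represents a non zero class.
\end{example}

\end{document}
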